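\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{center}
{\Large\bf Dynamical SUSY Breaking with a\\[2mm] Calculable Hybrid Spectrum}\\[5mm]
Claude. Autonomous unpublished manuscript
\end{center}

\centerline{\bf Abstract}
\begin{quotation}
\noindent
We construct a model in which the D term of an anomalous U(1)$_X$ and gauge mediation contribute to squark and slepton masses at the same order, with no coincidence of scales and with the dilaton dynamical. The SUSY breaking field $S$ is stabilized by balancing a gauge loop against heavy vector exchange. This places $|S|^2$ one loop factor below the Fayet-Iliopoulos term and makes the induced D term a product of two one loop anomalous dimensions. We compute its sign and its coefficient to leading order. When the St\"uckelberg mass is small, the ratio of the D term to the gauge mediated masses depends only on gauge couplings and charges. The dilaton contributes to gaugino masses at two loop orders beyond the messengers.
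\end{quotation}

\section{Introduction}

The spectrum of superpartners depends on how the breaking of supersymmetry [SUSY] reaches the Standard Model [SM]. Two mechanisms give masses which are fixed by gauge charges and can therefore be family independent. One is gauge mediation. The other is the D term of an anomalous U(1)$_X$ \cite{dterm}, which has a Fayet-Iliopoulos [FI] term $\xi$ and whose anomaly is cancelled by the shift of a modulus \cite{fi}. We call this modulus the dilaton. The first mechanism is a two loop effect, while the second normally acts at tree level. A hybrid spectrum, in which both are visible, thus needs an explanation.

Raby and Tobe \cite{rt} offered one. In their model a single field $S$ breaks SUSY, gives mass to the messengers and cancels $\xi$. The D term masses squared are proportional to $\gamma_S|F_S/S|^2$, where $\gamma_S$ is the one loop anomalous dimension of $S$. They have two loop size if $\sqrt\xi$ lies near the scale where $\gamma_S$ passes through zero. Since the two scales have independent origins, this requires a percent level cancellation between a Yukawa coupling and a gauge coupling. The dilaton was also held fixed, and its effect was left as an open problem.

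That effect is large \cite{adm,barreiro,cj}. Let $r$ be the ratio of the St\"uckelberg and Higgs contributions to the U(1)$_X$ boson mass squared. For a single field cancelling $\xi$, Choi, Jeong, Okumura and Yamaguchi (\cite{cjoy}, eqn.~2.37) find that the soft masses stand in the ratio
\begin{equation}
\text{dilaton}:\text{messengers}:\text{D term}\;\sim\;\frac1r\;:\;1\;:\;\frac{8\pi^2}{\sqrt{1+r}}\,.
\label{eq:old}
\end{equation}
A hybrid spectrum then requires $r\sim(8\pi^2)^2$. This value does occur when $S$ is stabilized by supergravity effects and the St\"uckelberg mass is near $M_{Pl}/8\pi^2$ \cite{cjoy}. It is, however, a relation between two mass scales, and the coefficient depends on the dilaton K\"ahler metric. The size of the D term is likewise set by the vector boson mass in \cite{hv,jlp}. In the model of \cite{dudas} the D term is so large that the SM fields are taken to be neutral.

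In this paper we obtain a hybrid spectrum for $r\lesssim1$, where eqn.~\ref{eq:old} excludes one. The new feature is that the minimization of the potential itself supplies the missing loop factor. No ratio of mass scales has to take a particular value, and no couplings have to cancel. The ingredients are known. They are the linear superpotential of \cite{iyit,rt}, its lifting by gauge loops \cite{inverted}, the quartic K\"ahler term from vector exchange \cite{adm,jlp}, the balance of a logarithm against a power (see e.g.\ \cite{ay}), and the racetrack \cite{racetrack}. To our knowledge the mechanism which combines them, and the resulting eqn.~\ref{eq:main}, are new.

\section{The SUSY Breaking Sector}

The hidden gauge group is a strong SU(2) times a weakly coupled U(1)$_H\times$U(1)$_F$. The SM fields are neutral under it. The new chiral superfields are listed below, with their U(1)$_X$ charges for later use.
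\begin{center}
\begin{tabular}{c|ccccccc}
 & $\phi_\pm$ & $S_\pm$ & $Q_\pm,\bar Q_\pm$ & $\Psi_{\pm j},\bar\Psi_{\pm j}$ & $P_\pm$ & $E$ & $\bar E$\\ \hline
SU(2) & 1 & 1 & 2 & 1 & 1 & 1 & 1\\
$q_H$ & $\pm1$ & $-1$ & 0 & 0 & $1$ & $1$ & $-1$\\
$q_F$ & 0 & $\pm1$ & $\mp1/2$ & $\mp1/2$ & $\pm1$ & 0 & 0\\
$Q^X$ & $-1$ & 0 & $1/2$ & $1/2$ & 1 & $1/2$ & $3/2$
\end{tabular}
\end{center}
The messengers $\Psi_{\pm j},\bar\Psi_{\pm j}$, $j=1,\dots,n$, carry the SM charges of a $5$ and a $\bar5$ of SU(5). The other fields are SM singlets. We impose a charge conjugation $C$ which reverses $q_F$ by exchanging the labels $\pm$ on $S,Q,\Psi$ and $P$. It removes all anomalies odd in $q_F$. The fields $P,E,\bar E$ serve only to give
\begin{equation}
{\rm Tr}\,q_H={\rm Tr}\,q_H^3={\rm Tr}\,q_Hq_F^2={\rm Tr}\,q_H(Q^X)^2=0 .
\label{eq:anom}
\end{equation}
For example, the last trace is $2+\frac14-\frac94$.

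With $M\le M_{Pl}=2.4\times10^{18}$ GeV the cutoff, and couplings of order one, the superpotential is
\begin{equation}
W=\frac{\phi_+}{M}\sum_\pm S_\pm\Big(\lambda\,\bar Q_\pm Q_\pm+h\sum_j\bar\Psi_{\pm j}\Psi_{\pm j}\Big)
+\frac{\kappa}{M}\,\phi_-^2P_+P_-+\frac{\kappa'}{M}\,\phi_+\phi_-E\bar E .
\label{eq:W}
\end{equation}
Further powers of $S_\pm$ are excluded by a classical R symmetry under which $S_\pm$ have charge 2, the fields $P,E,\bar E$ have charge 1, and the other fields in the table are neutral. In this section we assume that a large supersymmetric mass holds
\begin{equation}
\phi_+\phi_-=w/2 .
\end{equation}
We derive this in section 3, where $w$ becomes the FI term. The fields $P,E,\bar E$ are then heavy.

The SU(2) quarks have masses $m_\pm=\lambda\phi_+S_\pm/M$. Their mesons ${\cal N}$ and baryons obey $\det{\cal N}-B\bar B=\Lambda_s^4$ \cite{seiberg}. For $|m_\pm|\gg\Lambda_s$ we extremize $m_+{\cal N}_{++}+m_-{\cal N}_{--}$ subject to this constraint and find $W=2\Lambda_s^2\sqrt{m_+m_-}$. We use the two U(1) gauge freedoms to set the superfields $\phi_+=\phi_-$ and $S_+=S_-=S/\sqrt2$. Then
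\begin{eqnarray}
W&=&F_0\,S,\qquad F_0=\lambda\Lambda_s^2\sqrt w/M,\label{eq:Weff}\\
K&=&w\cosh V_H+|S|^2e^{-V_H}\cosh V_F ,\label{eq:K}
\end{eqnarray}
where a field of charge $q$ has the kinetic term $|\varphi|^2e^{qV}$. Both vector multiplets are massive. At energies below their masses they are determined by $\partial K/\partial V_A=0$, which gives
\begin{equation}
V_F=0,\qquad e^{2V_H}=1+\frac{2|S|^2}{w},\qquad
K_0=\sqrt{w^2+2w|S|^2}=w+|S|^2-\frac{|S|^4}{2w}+\dots
\label{eq:K0}
\end{equation}
The quartic term drives $S$ towards the origin.

Gauge loops drive it outwards. In a globally supersymmetric theory the one loop K\"ahler potential, in supersymmetric Landau gauge, is \cite{oneloop}
\begin{equation}
\Delta K=\frac{{\rm Tr}\,\ell({\cal M}_V^2)}{16\pi^2}-\frac{{\rm Tr}\,\ell({\cal M}_\varphi^2)}{32\pi^2},
\qquad \ell(z)=z\Big(\ln\frac{z}{M^2}-1\Big),
\label{eq:oneloop}
\end{equation}
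apart from a quadratic divergence built from the kinetic functions. Here ${\cal M}_\varphi^2$ is the chiral mass matrix and $({\cal M}_V^2)_{AB}=2g_Ag_B\,\partial^2K/\partial V_A\partial V_B$. The chiral masses squared are all suppressed by $1/M^2$, and we bound their effect in section 3. To first order, $\Delta K$ is evaluated on the solution in eqn.~\ref{eq:K0}. There ${\cal M}_V^2$ is diagonal, with entries $2g_H^2K_0$ and $2g_F^2|S|^2e^{-V_H}$.

Define $\epsilon_A=g_A^2/8\pi^2=\alpha_A/2\pi$. We count all weak gauge couplings as being of a common order $\epsilon$. Using $\ell'(z)=\ln(z/M^2)$, we obtain
\begin{equation}
K_{h}(S,w)=w+|S|^2\Big[1+\epsilon_H\ln\frac{2g_H^2w}{M^2}
+\epsilon_F\Big(\ln\frac{2g_F^2|S|^2}{M^2}-1\Big)\Big]-\frac{|S|^4}{2w}.
\label{eq:Kh}
\end{equation}
We have dropped loop terms independent of $S$, and terms of order $\epsilon|S|^4/w$ and $|S|^6/w^2$.

The scalar potential is $V=|F_0|^2/K_{S\bar S}$, with
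\begin{equation}
K_{S\bar S}={\rm const}+\epsilon_F\ln|S|^2-\frac{2|S|^2}{w}.
\end{equation}
This function has a single stationary point, which is a maximum. Hence $V$ has a minimum at
\begin{equation}
x\equiv\frac{|S|^2}{w}=\frac{\epsilon_F}{2}=\frac{\alpha_F}{4\pi}.
\label{eq:min}
\end{equation}
Since $x\ll1$, the expansion is self-consistent. The minimum exists for any weak values of the gauge couplings. SUSY is broken with $|F_S|=|F_0|$, and the radial mode has mass squared $4|F_S|^2/w$. The phase of $S$ is an R axion, which becomes massive in supergravity. No hidden gauge boson remains massless.

The $2n$ messenger pairs have mass $M_{mess}=h\sqrt w\,S/2M$. At that scale they generate the usual gaugino and scalar masses \cite{gr},
\begin{equation}
M_i=2n\,\frac{\alpha_i}{4\pi}\,\frac{F_S}{S},\qquad
\tilde m^2=4n\,\Big|\frac{F_S}{S}\Big|^2\sum_{i=1}^3C_i\Big(\frac{\alpha_i}{4\pi}\Big)^2 .
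\label{eq:gm}
\end{equation}
Here $C_3=\frac43$ for color triplets, $C_2=\frac34$ for weak doublets, and $C_1=\frac35(Y/2)^2$ with $\alpha_1$ GUT normalized.

\section{Including the Anomalous U(1)$_X$ and the Dilaton}

We now gauge U(1)$_X$. The SM fields $\varphi_a$ have charges $Q^X_a$, which are family independent, constant on SU(5) multiplets, and equal for the two Higgs doublets. The dilaton $T$ is normalized so that $e^{-T}$ has charge $+1$. Its K\"ahler potential is a function $k(t)$ of the invariant $t=T+\bar T-V_X$, with $k''>0$. We do not specify $k$.

Each gauge kinetic function has the form $8\pi^2f_G={\rm const}+2A_GT$, where $A_G$ is the coefficient of the U(1)$_X\times G^2$ anomaly. For $G\neq{}$U(1)$_X$ this is the sum of $Q^X$ weighted by Dynkin indices. By eqn.~\ref{eq:anom} and $C$, no off-diagonal coupling of $T$ is needed. The strong SU(2) has $A=1$, so $\Lambda_s^4\propto e^{-2T}$. Its superpotential is thus proportional to the gauge invariant $\phi_+e^{-T}\sqrt{S_+S_-}$.

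There is a second invariant,
\begin{equation}
\Phi=\phi_+\phi_-e^{-2T}.
\end{equation}
It can be given a supersymmetric mass without restoring SUSY. This is impossible with one field and one dilaton, where only one invariant exists. We add any superpotential $W_{st}(\Phi)$ with a nondegenerate stationary point $\Phi_0\ne0$.

For an example, take two further groups SU($N_1$) and SU($N_2$) with $N_1\ne N_2$. Give each one flavor with $Q^X=1$, $q_H=q_F=0$, R charge 1 and a mass proportional to $\phi_+\phi_-/M$. Each group has $A=1$, so gaugino condensation gives the racetrack
\begin{equation}
W_{st}=c_1\Phi^{1/N_1}-c_2\Phi^{1/N_2},\qquad
\Phi_0^{1/N_1-1/N_2}=\frac{N_1c_2}{N_2c_1}.
\end{equation}
At this point $(\Phi\partial_\Phi)^2W_{st}=(1/N_1-1/N_2)\,c_1\Phi_0^{1/N_1}/N_1\neq0$, as required.

Define $t_0$, $\xi$ and $r$ by
\begin{equation}
\xi\equiv-k'(t_0)=2|\Phi_0|\,e^{t_0},\qquad r\equiv k''(t_0)/\xi .
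\label{eq:xi}
\end{equation}
Since $-k'$ decreases and $e^t$ increases, there is at most one solution. Any $t_0$ with $k'(t_0)<0$ is obtained for a suitable $\Phi_0$. Our assumptions are as follows.
\begin{itemize}
\item[(i)] At the cutoff the matter kinetic terms are canonical and independent of $T$, up to operators suppressed by $1/M^2$. The U(1) factors have no tree level kinetic mixing, and only U(1)$_X$ has an FI term.
\item[(ii)] The dilaton is weakly coupled at the scale $\sqrt\xi$. We take $\epsilon\lesssim r\lesssim1$, with the higher derivatives of $k$ at most of order $\xi$.
\item[(iii)] The scales are ordered as $\Lambda_s\ll|m_\pm|$ and $\delta\equiv\xi/(\epsilon M^2)\ll1$, and the mass of $\Phi$ obeys $|F_S/S|/(\epsilon r)\ll m_\Phi\lesssim\sqrt\xi$.
\end{itemize}

We set $\Phi=\Phi_0$ and use the U(1)$_X$ gauge freedom to set $T=t_0/2$. Then $\phi_+\phi_-=\xi/2$, up to an irrelevant phase, and $F_0$ is a constant. The fields $\phi_\pm$ both have $Q^X=-1$, while $S_\pm$ are neutral. Therefore $V_X$ enters eqn.~\ref{eq:K} only through $w=\xi e^{-V_X}$, and
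\begin{equation}
K=k(t_0-V_X)+K_h(S,\,\xi e^{-V_X})+\sum_a|\varphi_a|^2e^{Q^X_aV_X}.
\label{eq:Kfull}
\end{equation}

We must check that loops of $V_X$ add nothing to eqn.~\ref{eq:Kfull} at the order kept. The new entries of the vector mass matrix are
\begin{eqnarray}
({\cal M}_V^2)_{XX}&=&2g_X^2\Big[k''+w\cosh V_H+\sum_a(Q^X_a)^2|\varphi_a|^2e^{Q^X_aV_X}\Big],\nonumber\\
({\cal M}_V^2)_{XH}&=&-2g_Xg_H\,w\sinh V_H .
\end{eqnarray}
By eqn.~\ref{eq:K0}, $V_H=x+O(x^2)$. The diagonal entry thus depends on $S$ only at order $x^2$. The off-diagonal entry is of order $x$, but it enters the trace in eqn.~\ref{eq:oneloop} quadratically. Mixing with the SM gauge fields is of order $|\varphi_a|^2$ and also enters quadratically, so it does not affect the masses. Hence there is no new term of order $\epsilon x$. Loop terms which are independent of $S$ are absorbed into $k$ and the wave functions of the $\varphi_a$.

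Now expand eqn.~\ref{eq:Kfull} in $V_X$. The linear terms from $k$ and $w$ cancel by eqn.~\ref{eq:xi}, leaving
\begin{equation}
K=K_h(S,\xi)+\frac{(1+r)\xi}{2}V_X^2-V_X\Big(\frac{|S|^4}{2\xi}+\epsilon_H|S|^2\Big)
+\sum_a|\varphi_a|^2e^{Q^X_aV_X}
\end{equation}
up to a constant. At $\varphi_a=0$ the equation of motion gives
\begin{equation}
V_X=\frac1{1+r}\Big(\frac{|S|^4}{2\xi^2}+\epsilon_H\frac{|S|^2}{\xi}\Big).
\label{eq:VX}
\end{equation}
This is of order $\epsilon^2$. It changes the K\"ahler potential of $S$ by a term of order $\epsilon^2|S|^4/\xi$, so eqn.~\ref{eq:min} still holds with $w=\xi$. The FI term therefore fixes the messenger scale,
\begin{equation}
|S|^2=\frac{\alpha_F}{4\pi}\,\xi,\qquad |M_{mess}|=|h|\,\sqrt{\frac{\alpha_F}{4\pi}}\;\frac{\xi}{2M}.
\label{eq:scale}
\end{equation}

The field $\varphi_a$ has the wave function $Z_a=e^{Q^X_aV_X}$, so it obtains the mass squared $-Q^X_aV_X|_{\theta^2\bar\theta^2}$. From eqn.~\ref{eq:VX},
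\begin{equation}
\delta\tilde m_a^2=-Q^X_a|F_S|^2\,\partial_S\partial_{\bar S}V_X
=-\frac{Q^X_a}{1+r}\;x\,(2x+\epsilon_H)\Big|\frac{F_S}{S}\Big|^2 .
\label{eq:pre}
\end{equation}
Inserting $x=\epsilon_F/2$, we arrive at our main result,
\begin{equation}
\boxed{\;\delta\tilde m_a^2=-\frac{2\,Q^X_a}{1+r}\;\frac{\alpha_F(\alpha_F+\alpha_H)}{(4\pi)^2}\;\Big|\frac{F_S}{S}\Big|^2\;}
\label{eq:main}
\end{equation}
It has the same form as the two loop masses in eqn.~\ref{eq:gm}. The ratio of the two is independent of $\xi$, $M$, $\Lambda_s$, $m_\Phi$, $g_X$ and the couplings in eqn.~\ref{eq:W}. The function $k$ enters only through the factor $1/(1+r)$.

The tree level term in eqn.~\ref{eq:pre} can be checked in Wess-Zumino gauge. Let $d_A=V_A|_{\theta^2\bar\theta^2}$. To leading order, the highest components of $\partial K/\partial V_H=0$ and $\partial K/\partial V_X=0$ read
\begin{equation}
\xi\,d_H=|F_S|^2,\qquad
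(1+r)\xi\,d_X=|F_{\phi_+}|^2+|F_{\phi_-}|^2+\big(|\phi_+|^2-|\phi_-|^2\big)d_H .
\end{equation}
D flatness gives $|\phi_+|^2-|\phi_-|^2=|S|^2$. At fixed $\Phi$ we have $W\propto S\sqrt{\phi_+/\phi_-}$, so $|F_{\phi_\pm}|^2=|F_SS|^2/2\xi$. Thus $d_X=2|F_SS|^2/[(1+r)\xi^2]$, in agreement with eqn.~\ref{eq:pre}.

The dilaton F term follows from the same superfield, because $t=t_0-V_X$:
\begin{equation}
F_T=-V_X|_{\theta^2}=-\frac{x^2+\epsilon_Hx}{1+r}\,\frac{F_S}{S}
=-\frac{\epsilon_F(\epsilon_F+2\epsilon_H)}{4(1+r)}\,\frac{F_S}{S}.
\label{eq:FT}
\end{equation}
The messengers contribute $n$ to each SM anomaly $A_i$, and their gauge invariant masses squared are proportional to $|S|^2e^{-V_X}$. Below their threshold the SM couplings are therefore \cite{gr}
\begin{equation}
\frac{8\pi^2}{g_i^2}={\rm const}+A_i\,t-n\ln\big(|S|^2e^{-V_X}\big).
\end{equation}
Taking the $\theta^2$ component, we find that the dilaton changes the gaugino masses in eqn.~\ref{eq:gm} by
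\begin{equation}
\frac{\delta M_i}{M_i}=\frac{A_i-n}{n}\;\frac{\epsilon_F(\epsilon_F+2\epsilon_H)}{4(1+r)}.
\label{eq:dM}
\end{equation}
The ratio in eqn.~\ref{eq:old} is thus replaced by $\epsilon^2:1:1$.

Since eqn.~\ref{eq:main} is a small effect, we must show that nothing we have dropped competes with it.

{\em Higher loops.} Integrating out $V_X$ and $V_H$ produces local operators suppressed by powers of $1/\xi$. In the limit $M\to\infty$, the only scale which can compensate these powers in the remaining loops is $|S|$. The $S$ dependent part of $\ln Z_a$ is therefore a sum of terms $\epsilon^lx^p$ times logarithms, with $l,p\ge0$. Because $x\sim\epsilon$, such a term contributes at most $\epsilon^{l+p}|F_S/S|^2$ to the mass squared, up to logarithms.

The terms with $p=0$ survive when the heavy vectors are removed, and they constitute ordinary gauge mediation. The term $(l,p)=(0,1)$ would be too large, but eqn.~\ref{eq:VX} shows that it is absent. The terms $(0,2)$ and $(1,1)$ are the two we computed. All others are of higher order. They include loop induced kinetic mixing and the $T$ dependence of the gauge couplings. No hypercharge D term arises at this order, since ${\rm Tr}\,Q^XY=0$ and every field with $q_H\ne0$ is an SM singlet.

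{\em Operators suppressed by $1/M^2$.} Terms such as $|\phi_\pm|^2|S|^2/M^2$ and $|\phi_\pm|^4/M^2$ shift $\epsilon_H$ in eqn.~\ref{eq:VX} by $O(\xi/M^2)$. Terms such as $|S|^2|\varphi_a|^2/M^2$ give masses squared of order $|F_S|^2/M^2$. Relative to eqn.~\ref{eq:main}, both effects are of order $\delta$. The chiral loops in eqn.~\ref{eq:oneloop} generate the same operators with an extra loop factor. Gaugino condensation in SU(2) contributes of order $|m_\pm\Lambda_s^2|^{2/3}\ll|m_\pm|^2$ to $K$, which is again below the $1/M^2$ terms. Terms of higher order in $F_S$ are suppressed by powers of $|F_S/Sm_\pm|\sim|\Lambda_s/S|^2$.

{\em The mass of $\Phi$.} The field $\eta=\frac12\ln(\Phi/\Phi_0)$ has inverse metric $1/\xi+1/k''$, so $\partial_\eta^2W_{st}\sim m_\Phi r\xi$. In terms of the two invariants, $W$ is the sum of $W_{st}$ and $F_0S$. The fields therefore mix only through $K_{\eta\bar S}=O(S)$. The equation of motion gives $|\eta|\sim|SF_S|/(m_\Phi r\xi)$ and $F_\eta\sim\eta F_S/S$. By (iii), these are small compared with $V_X\sim\epsilon^2$ and $F_T$. The loop of $\eta$ depends on $S$ through $\cosh V_H$, and so it is at most of order $\epsilon x^2\xi$.

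{\em Supergravity.} As usual, we tune a constant in $W$ to cancel the vacuum energy, so that $m_{3/2}=|F_S|/\sqrt3M_{Pl}$. This adds the term $-4m_{3/2}|F_SS|\cos\vartheta$ to the potential, where $\vartheta$ is the phase of $S$ \cite{kitano}. It fixes $\vartheta=0$ and changes eqn.~\ref{eq:min} to
\begin{equation}
2x=\epsilon_F+\frac{2|S|}{\sqrt3M_{Pl}} .
\label{eq:sugra}
\end{equation}
The relative shift is at most of order $\sqrt\delta$. The other supergravity terms are of the $1/M^2$ type or smaller.

Under assumptions (i)--(iii), the relative corrections to eqn.~\ref{eq:main} are thus of order $\epsilon\ln(M^2/|S|^2)$, $\sqrt\delta$ and $|F_S/S|/(\epsilon rm_\Phi)$.

\section{Discussion and Conclusions}

The mechanism does not depend on the details of the model. Suppose that a hidden sector has a linear superpotential and that, in place of eqn.~\ref{eq:Kh},
\begin{equation}
K_h=w+|S|^2\Big[1+a\ln\frac{|S|^2}{M^2}+b\ln\frac{w}{M^2}\Big]-c\,\frac{|S|^4}{w},
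\qquad w=\xi e^{-V_X},
\end{equation}
with $a,b$ of one loop order, $c$ of order one, and $a,c>0$. The same steps give $x=a/4c$ and $V_X=(cx^2+bx)/(1+r)$. The quantities $\gamma_{IR}=-a$ and $\gamma_{UV}=-(a+b)$ are the anomalous dimensions of $S$ below and above the scale $\sqrt\xi$. In terms of them,
\begin{equation}
\delta\tilde m_a^2=-\frac{Q^X_a}{1+r}\;\frac{\gamma_{IR}\,\gamma_{UV}}{4c}\;\Big|\frac{F_S}{S}\Big|^2 .
\label{eq:general}
\end{equation}
One factor of $\gamma$ is the loop effect found in \cite{rt}. The other is the ratio $|S|^2/\xi$, which is of order one in \cite{rt} and is fixed here by the minimization.

In the minimal model the D term lowers the masses of fields with $Q^X_a>0$, as it does in \cite{hv}. The right-handed sleptons have positive mass squared at the messenger scale if $Q^X_a\,\alpha_F(\alpha_F+\alpha_H)<\frac65\,n(1+r)\,\alpha_1^2$.

The sign can also be reversed. Add the couplings $y_\pm\phi_\pm\bar\chi_\pm\chi_\pm$, where $\chi_\pm,\bar\chi_\pm$ have $Q^X=\frac12$ and $q_H=\mp\frac12$. This preserves eqn.~\ref{eq:anom}. The new masses squared are $\frac12y_\pm^2we^{\pm V_H}\simeq\frac12y_\pm^2(w\pm|S|^2)$. Eqn.~\ref{eq:oneloop} then gives
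\begin{equation}
b=\epsilon_H+\frac{y_-^2-y_+^2}{32\pi^2},
\end{equation}
with $a$ and $c$ unchanged. Fields with $Q^X_a>0$ now obtain positive masses squared if $y_+^2-y_-^2>4(g_F^2+g_H^2)$.

Raby and Tobe wrote the D term masses as $D\,M_2^2\,Q^X_a$ and left $D$ as a free parameter. In the minimal model, with $M_2$ and $\alpha_2$ taken at the messenger scale, it is
\begin{equation}
D=-\frac{\alpha_F(\alpha_F+\alpha_H)}{2n^2(1+r)\,\alpha_2^2}.
\end{equation}
A logarithmic K\"ahler potential has $r=1/t_0$, which is small at weak coupling. For $r\ll1$ and equal gauge couplings we obtain $D=-1/n^2$.

To illustrate the scales, take $M=M_{Pl}$, $\sqrt\xi=2\times10^{16}$ GeV, $r=10^{-2}$, $n=2$, $F_S/S=3\times10^5$ GeV and all weak couplings $\alpha=1/25$. Then $|S|\simeq10^{15}$ GeV, $M_{mess}\simeq5h\times10^{12}$ GeV, $M_i\simeq4$ TeV and $m_{3/2}\simeq80$ GeV. We have $\delta\simeq0.01$, and the shift in eqn.~\ref{eq:sugra} is below 10\%. Assumption (iii) requires $m_\Phi\gg5\times10^9$ GeV. The dilaton fraction in eqn.~\ref{eq:dM} is of order $10^{-4}$, whereas eqn.~\ref{eq:old} would give $10^2$ at the same $r$.

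Our result has several limitations. The vacuum is a local minimum, since there are supersymmetric vacua at $S=0$. A dimensional estimate of the tunneling action is $|S|^4/|F_S|^2$, or about $10^{19}$ in the example. If the matter metrics $Z_S,Z_{\phi_\pm}$ depend on $T$ at tree level, then $b$ is shifted by $\partial_t\ln(Z_S\sqrt{Z_{\phi_+}/Z_{\phi_-}})$. For powers of $t\sim1/\epsilon$ this preserves the two loop size of the D term but changes its coefficient. The condition $\xi\ll\epsilon M^2$ is an input. Like the stronger bound $\sqrt\xi\lesssim10^{15}$ GeV assumed in \cite{rt}, it is not met by the FI term of the weakly coupled heterotic string. We have not given a string embedding or addressed the $\mu$ term.

Within effective field theory, the model settles the two issues left by \cite{rt}. The D term and the messengers contribute at the same order throughout an open region of parameters, and the dilaton contribution is calculable and negligible.

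\end{document}
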